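\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\join}{*}

\begin{document}
\title[Chordal graphs and tree RAAGs]{Chordal graphs and right-angled Coxeter groups quasiisometric to tree RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cashen's classification of the two-dimensional right-angled Coxeter groups quasiisometric to a tree RAAG, including the existence of a visible RAAG subgroup of index four. The proof shows that two of the clauses in the classification are redundant, and supplies one that was missing from its graphical criterion.
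\end{abstract}

\maketitle

\section{Introduction}
Call a right-angled Artin group $A_\Delta$ a \emph{tree RAAG} if $\Delta$ is a finite tree of diameter three or more. Behrstock and Neumann \cite{BN} showed that any two tree RAAGs are quasiisometric, and one can ask which right-angled Coxeter groups (RACGs) $W_\Gamma$ share their geometry. Nguyen and Tran \cite{NT} answered this for planar, triangle-free $\Gamma$. Dani and Levcovitz \cite{DL} then found, in each of these groups, a finite index tree RAAG that is visible in $\Gamma$. Cashen \cite{Cas} removed the planarity hypothesis. His theorem relates four properties: having a visible tree RAAG subgroup of index four, being quasiisometric to a tree RAAG, a condition on the JSJ decomposition, and a condition on $\Gamma$.

Most of his proof goes into passing from the graph to the subgroup. It analyzes geodesics in the graph of diagonals of squares of $\Gamma$, constructs two trees in the complement of $\Gamma$, and checks the Dani--Levcovitz conditions for them by a case analysis of cycles. The theorem of Dani and Levcovitz, which is proved with disk diagrams, then supplies the subgroup. Another step of the proof uses decomposition spaces of line patterns in free groups.

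We prove the classification, Theorem~\ref{main}, without any of this. Add an edge to $\Gamma$ between any two vertices that have at least three common neighbors. We observe that the graphical condition makes the resulting graph chordal. It follows that $\Gamma$ can be built one vertex at a time, by gluing squares along paths of length two. On a subgroup of index four, each gluing amalgamates a copy of $\Z^2$ along a standard generator, which is to say that it adds a leaf to a tree. This part of the argument needs no JSJ theory. For the implications involving the JSJ decomposition we quote the same descriptions of it as \cite{Cas} does.

The statement in \cite{Cas} needs a small repair. Its graphical condition is satisfied by some graphs for which the other three conditions fail; see Example~\ref{ex:missing}. We exclude them by adding clause (4d). We also count every separating path of length two as a cut, for a reason given in Section~\ref{sec:remarks}. In the other direction, clauses (3c) and (4c) turn out to be consequences of the rest, which is why we need no quasiisometry invariants of line patterns.

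\subsection*{Attribution}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ follow the outline of \cite{Cas}, and the subgroup we obtain is of the kind constructed there. The idea of assembling a graph with a visible RAAG subgroup vertex by vertex is due to Cashen and Edletzberger \cite{CE}, who verify the Dani--Levcovitz conditions along the way. Our move is the case of theirs in which the new vertex has valence two. Clause (4d) is related to the obstruction by cycles of cuts in \cite{CDEK}. Filling in separating sets with extra edges is a standard device in graph theory, and our ordering of the vertices is the classical one for chordal graphs \cite{Dir,FG}.

\section{Preliminaries}

\subsection{Terminology}
Graphs are finite and simplicial, and a set of vertices is identified with the subgraph it induces. The group $A_\Delta$ is generated by the vertices of $\Delta$, subject to adjacent vertices commuting. In $W_\Gamma$ the generators are, in addition, involutions. Each $B\subset\Gamma$ generates a \emph{special subgroup} $W_B$. We write $\free$ for a nonabelian free group of finite rank.

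Throughout, $\Gamma$ is triangle-free. Hence each side of a join $A\join B\subset\Gamma$ is an anticlique. The join is \emph{thick} if $|A|,|B|\geq2$, and is a \emph{suspension} if $|A|=2$. A vertex of valence three or more is \emph{essential}.

A \emph{pole} is a pair $P$ of vertices with at least three common neighbors. We write $\sigma_P$ for the join of $P$ with the set of all of these neighbors, which are its \emph{suspended} vertices. A \emph{maximal suspension} is a maximal thick join of the form $\sigma_P$. Let
\[\Gamma^+:=\Gamma\text{ with an edge added for each pole}.\]
Adjacency refers to $\Gamma$ unless $\Gamma^+$ is mentioned.

A \emph{cut} is a set $X$ such that $\Gamma-X$ is disconnected and $X$ is either a pair of nonadjacent vertices or a path of length two. The two nonadjacent vertices of $X$ are its \emph{ends}. The cut \emph{separates} a set $B$ if $B$ meets two components of $\Gamma-X$.

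\begin{lemma}\label{easy}\leavevmode
\begin{enumerate}[(i)]
\item If a cut separates two vertices that have at least two common neighbors, then these common neighbors are exactly the ends of the cut. In particular, no cut separates a pole.
\item Every square in $\sigma_P$ has $P$ as a diagonal, and $\sigma_{P'}\subset\sigma_P$ only if $P'=P$.
\item If $W_R$ is quasiisometric to $\Z^2$ then $R$ is a square.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the common neighbors form an anticlique contained in the cut. For (ii), a square has at most two vertices in the anticlique $\sigma_P-P$, and $P$ is the only pair with three common neighbors inside $\sigma_P$. For (iii), three vertices spanning at most one edge generate a group of exponential growth, so each vertex of $R$ is nonadjacent to at most one other. Since there are no triangles, $R$ is isomorphic to an induced subgraph of a square. The proper ones define finite or 2--ended groups.
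\end{proof}

\subsection{Visible RAAG subgroups}
Let $\Lambda$ be a subgraph of the complement of $\Gamma$. Its \emph{commuting graph} $\Delta$ has the edges of $\Lambda$ as vertices, two being adjacent when they are the diagonals of a square of $\Gamma$. Order each edge of $\Lambda$ arbitrarily. Then $\{a,b\}\mapsto ab$ defines a homomorphism $A_\Delta\to W_\Gamma$. When it is injective, its image is a \emph{visible} RAAG subgroup.

As in \cite{Cas}, our $\Gamma$ will be bipartite and $\Lambda$ will consist of two trees spanning the two color classes. For such $\Lambda$, the graph conditions used in \cite{Cas} to certify injectivity are also necessary for it \cite{DL}, so the two notions of visibility agree. We will prove injectivity directly.

\begin{definition}
A pair $(\Gamma,\Lambda)$ of graphs on the same vertex set is \emph{stacked} if it can be obtained as follows. Start with $\Gamma$ a path of length two, and with $\Lambda$ having a single edge, joining the ends of the path. Then apply the following \emph{move} finitely many times; see Figure~\ref{fig:move}.
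\begin{quote}
Choose an edge $\{a,b\}$ of $\Lambda$ and a common neighbor $c$ of $a$ and $b$ in $\Gamma$. Add a new vertex $v$, joined in $\Gamma$ to $a$ and $b$, and joined in $\Lambda$ to $c$.
\end{quote}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}\small
\coordinate[label=above:$a$] (a) at (0,.7);
\coordinate[label=below:$b$] (b) at (0,-.7);
\coordinate[label=left:$c$] (c) at (-.9,0);
\coordinate[label=right:$v$] (v) at (.9,0);
\draw (a)--(c)--(b);
\draw[very thick] (a)--(v)--(b);
\draw[dashed] (a)--(b);
\draw[dashed,very thick] (c)--(v);
\foreach \p in {a,b,c,v} \filldraw (\p) circle (1.3pt);
\end{tikzpicture}
\caption{A move. Edges of $\Lambda$ are dashed, and new edges are thick.}
\label{fig:move}
\end{figure}

By induction, in a stacked pair $\Gamma$ is bipartite, $\Lambda$ consists of two trees spanning the color classes, and the ends of each edge of $\Lambda$ have a common neighbor in $\Gamma$.

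\begin{lemma}\label{stacked}
If $(\Gamma,\Lambda)$ is stacked then the commuting graph $\Delta$ is a tree, and $A_\Delta\to W_\Gamma$ is injective with image of index four. If $\Gamma$ is not a suspension then $\Delta$ has diameter at least three.
\end{lemma}
\begin{proof}
Map $W_\Gamma$ onto $(\Z/2\Z)^2$ by sending the two color classes to the two basis vectors, and let $K$ be the kernel. We show by induction that $\{a,b\}\mapsto ab$ induces an isomorphism $A_\Delta\to K$ for some tree $\Delta$ contained in the commuting graph and containing all its vertices. Nonadjacent generators of a RAAG do not commute, so this tree is then the whole commuting graph.

For the initial pair, $K=\langle ab\rangle\cong\Z$ and $\Delta$ is a point. If a move turns $\Gamma$ into $\Gamma'$, then
\[W_{\Gamma'}=W_\Gamma *_{W_{\{a,b,c\}}}W_{\{a,b,c,v\}}.\]
The edge group maps onto $(\Z/2\Z)^2$, so the new kernel $K'$ is transitive on the edges of the Bass--Serre tree. Thus $K'$ is the amalgam of its intersections with these three groups \cite[I.4.1]{Ser}:
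\[K'=K*_{\langle ab\rangle}\bigl(\langle ab\rangle\times\langle cv\rangle\bigr).\]
This is the RAAG on the tree obtained from $\Delta$ by attaching a leaf $\{c,v\}$ at $\{a,b\}$, which completes the induction.

If $\Gamma$ is not a suspension then some move was made, so every vertex lies on an edge of $\Lambda$. No vertex $\{a,b\}$ of $\Delta$ can then be adjacent to all the others, as that would make $\Gamma$ a suspension $\{a,b\}\join C$. So $\Delta$ has diameter at least three.
\end{proof}

\subsection{Chordal graphs}
A graph is \emph{chordal} if it has no induced cycle of length four or more. We need one standard property of these graphs.

\begin{lemma}\label{chordal}
In a chordal graph, let $Q$ be a clique and let $U$ be a nonempty connected set of vertices disjoint from $Q$. If every vertex of $Q$ has a neighbor in $U$, then some vertex of $U$ is adjacent to all of $Q$.
\end{lemma}
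\begin{proof}
Choose $u_0\in U$ with the most neighbors in $Q$, and suppose it is not adjacent to $q\in Q$. Take a shortest path $u_0,\dots,u_k$ in $U$ to a neighbor of $q$. If $q'\in Q$ is adjacent to $u_0$, let $u_i$ be its last neighbor on the path. Then $q',u_i,\dots,u_k,q$ is an induced cycle, so $i=k$. Thus $u_k$ has more neighbors in $Q$ than $u_0$, a contradiction.
\end{proof}

\subsection{JSJ decompositions}
A finitely presented 1--ended group acts on its \emph{JSJ tree of cylinders} over 2--ended subgroups \cite{GL}. Each edge of this tree joins a \emph{cylinder} vertex to a \emph{rigid} or \emph{hanging} vertex. The quotient graph of groups is the \emph{graph of cylinders}, and it is \emph{nontrivial} if it has an edge. We quote three results about it.

\begin{theorem}[{\cite{Pap,CM}; see \cite[Theorem~2.9]{Mar}}]\label{qi}
If two finitely presented 1--ended groups are quasiisometric, then there is an isomorphism of their JSJ trees of cylinders that preserves the three types of vertices, and corresponding vertices have quasiisometric stabilizers.
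\end{theorem}

\begin{theorem}[{\cite{Cla}, \cite[Section~3]{Mar}}]\label{raag}
The JSJ tree of cylinders of a tree RAAG has rigid vertices and no hanging vertices. Cylinders have stabilizers of the form $\free\times\Z$. Rigid vertices have valence two and stabilizer $\Z^2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.29]{Edl}, \cite{MT}; see also \cite[Section~2]{CE}}]\label{racg}
Let $\Gamma$ be triangle-free and incomplete, with no separating clique. Suppose that the graph of cylinders of $W_\Gamma$ is nontrivial and has no hanging vertex. Then it is a tree of special subgroups with inclusions as edge maps, so its vertices may be regarded as subgraphs of $\Gamma$. Moreover:
\begin{enumerate}[(i)]
\item Every vertex and edge of $\Gamma$ lies in one of these subgraphs. Those containing a given vertex of $\Gamma$ span a subtree.
\item There is one cylinder for each pair that occurs as the ends of a cut. It is the join of that pair with the set of its common neighbors.
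\item Every set of four or more essential vertices that no cut separates is contained in a rigid vertex.
\end{enumerate}
\end{theorem}

In \cite{Edl,CE}, a path of length two is not called a cut if its ends already form one. Including such paths creates no new pairs of ends and only weakens (iii), so the statement above is a consequence of theirs.

\subsection{Peripheral patterns}
In a virtually $\free\times\Z$ group, the cosets of finitely many virtually $\Z^2$ subgroups, taken up to finite Hausdorff distance, form a \emph{plane pattern}. It is \emph{basic} if, in some finite index subgroup $\free\times\langle z\rangle$, it is the pattern of cosets of subgroups $\langle f_i\rangle\times\langle z\rangle$, where the $f_i$ form part of a basis of $\free$.

\begin{lemma}\label{basic}
Let $P$ be a pole, let $\sigma_P=P\join C$, and let $M$ be a forest with vertex set $C$. The subgroups $W_P\times W_{\{c,d\}}$, for $\{c,d\}$ an edge of $M$, define a basic plane pattern in $W_P\times W_C$.
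\end{lemma}
\begin{proof}
Extend $M$ to a tree. The elements of even length in $W_C$ form a free group $\free$ of rank $|C|-1$. It is generated by the $|C|-1$ products $cd$ given by the edges of the tree, so these are a basis. Write $P=\{a,b\}$. Each $W_P\times W_{\{c,d\}}$ meets all four cosets of $\langle ab\rangle\times\free$, and meets this subgroup in $\langle ab\rangle\times\langle cd\rangle$. So the pattern is that of the subgroups $\langle ab\rangle\times\langle cd\rangle$.
\end{proof}

\section{RACGs quasiisometric to tree RAAGs}

\begin{theorem}\label{main}
For a triangle-free graph $\Gamma$ that is incomplete and has no separating clique, the following conditions are equivalent.
\begin{enumerate}[(1)]
\item $W_\Gamma$ contains a visible tree RAAG with index four.
\item $W_\Gamma$ is quasiisometric to a tree RAAG.
\item The graph of cylinders of $W_\Gamma$ is nontrivial, has no hanging vertex, and satisfies:
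\begin{enumerate}[(a)]
\item Every cylinder group is virtually $\free\times\Z$.
\item Every rigid vertex has exactly two neighboring cylinders. Its group is virtually $\Z^2$ and equals both incident edge groups.
\item The edge groups at any cylinder define a basic plane pattern.
\end{enumerate}
\item The graph $\Gamma$ satisfies:
\begin{enumerate}[(a)]
\item Every maximal thick join is a suspension other than a square. These suspensions cover the vertices and edges of $\Gamma$, and their poles are exactly the pairs that are the ends of a cut.
\item If no cut separates a set of four or more essential vertices, then the set is a square, and both its diagonals are poles of maximal suspensions.
\item No maximal suspension has distinct suspended vertices $c_i$, indexed by $\Z/m\Z$ with $m\geq3$, such that every $\{c_i,c_{i+1}\}$ is the pole of a maximal suspension.
\item $\Gamma$ is not a suspension, and no three vertices pairwise form poles.
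\end{enumerate}
\item $\Gamma$ is not a suspension, $\Gamma^+$ is chordal, and every triangle of $\Gamma^+$ contains exactly one pole.
\end{enumerate}
The equivalence remains true if \textup{(3c)} and \textup{(4c)} are deleted.
\end{theorem}

Conditions (1)--(4), apart from (4d), are those of \cite[Theorem~3.1]{Cas}.

\begin{proof}
Write $(3')$ and $(4')$ for (3) and (4) without clause (c). We prove
\[(1)\Rightarrow(2)\Rightarrow(3')\Rightarrow(4')\Rightarrow(5)\Rightarrow(1)\]
and recover (3c) and (4c) at the end. The first implication is immediate. For $U\subset\Gamma^+$, let $N(U)$ be the set of vertices outside $U$ that have a $\Gamma^+$--neighbor in $U$.

\medskip
\noindent$(2)\Rightarrow(3')$.
By Theorems~\ref{qi} and~\ref{raag}, the graph of cylinders is nontrivial and has no hanging vertex, so Theorem~\ref{racg} applies. A cylinder group is $D_\infty\times W_C$ for an anticlique $C$. It is quasiisometric to $\free\times\Z$, so $|C|\geq3$, which gives (3a). A rigid vertex $R$ is a square, by Lemma~\ref{easy}(iii). It has valence two in the tree of cylinders, so its edge groups have index at most two in $W_R$. Being special, they equal $W_R$. Hence $R$ also has valence two in the graph of cylinders. That graph is a tree, so (3b) holds.

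\medskip
\noindent$(3')\Rightarrow(4')$.
By Theorem~\ref{racg}(ii) and (3a), the ends of any cut form a pole $P$, and the cylinders are the corresponding $\sigma_P$. By (3b), each rigid vertex is a square contained in two cylinders. Their poles are its diagonals, by Lemma~\ref{easy}(ii). So the cylinders cover the vertices and edges of $\Gamma$, and Theorem~\ref{racg}(iii) gives:
\begin{itemize}
\item[$(\dagger)$] A set of four or more essential vertices that no cut separates is a square, and each of its diagonals is the pair of ends of a cut.
\end{itemize}

Let $A\join B$ be a thick join, and suppose that neither $A$ nor $B$ is the pair of ends of a cut. By Lemma~\ref{easy}(i), no cut separates $A\cup B$. All its vertices are essential: if a vertex of $A$, say, had valence two, then $B$ would be a cut separating it from the rest of $A$. This contradicts $(\dagger)$. So every thick join lies in a cylinder. No cylinder contains another, so the cylinders are the maximal thick joins. This proves (4a), and $(\dagger)$ becomes (4b).

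There are at least two cylinders, so $\Gamma$ is not a suspension. Suppose $x,y,z$ pairwise form poles. Each pair lies in a thick join, hence in a cylinder, so the three subtrees given by Theorem~\ref{racg}(i) meet pairwise. They therefore have a common vertex, and $x,y,z$ lie in one cylinder $\sigma_P$. Being pairwise nonadjacent, they lie outside $P$. The five vertices of $P\cup\{x,y,z\}$ are essential, and any two are adjacent or form a pole. So no cut separates them, contrary to $(\dagger)$. This proves (4d).

\medskip
\noindent$(4')\Rightarrow(5)$.
Let $X$ be a cut. By (4a), $X$ is a clique of $\Gamma^+$. Since $X$ separates no pole, $\Gamma-X$ and $\Gamma^+-X$ have the same components.

Now let $B$ have at least four vertices and be either an induced cycle or a clique of $\Gamma^+$. Deleting a clique cannot disconnect $B$, so no cut separates $B$. Also, the vertices of $B$ are essential. Indeed, an inessential vertex belongs to no pole, so by (4a) it is suspended in some $\sigma_P$. Its only neighbors in $\Gamma^+$ are then the two vertices of $P$, which are adjacent in $\Gamma^+$, and no vertex of $B$ has this property. By (4b), $B$ is a square of $\Gamma$ whose diagonals are poles. In particular, $B$ is a clique of $\Gamma^+$, so $\Gamma^+$ is chordal.

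A triangle of $\Gamma^+$ contains a pole, as $\Gamma$ is triangle-free, and it does not contain three, by (4d). Suppose $\tau=\{x,y,u\}$ contains exactly two, $\{x,u\}$ and $\{y,u\}$. We have just seen that the poles in any larger clique are disjoint, so $\tau$ is a maximal clique of $\Gamma^+$. By (4a), the edge $\{x,y\}$ lies in a maximal suspension, say with pole $\{x,w\}$. Then $w$ is adjacent to $y$ in $\Gamma$, so $w\notin\tau$. Let $U$ be the component of $\Gamma^+-\tau$ containing $w$. We have $\{x,y\}\subset N(U)\subset\tau$, and $N(U)\neq\tau$ by Lemma~\ref{chordal} and maximality. So the edge $\{x,y\}$ separates $w$ from $u$ in $\Gamma^+$, and hence in $\Gamma$. This is impossible, because $\Gamma$ has no separating clique.

\medskip
\noindent$(5)\Rightarrow(1)$.
We grow an induced subgraph $S\subset\Gamma$ and a graph $\Lambda$ on its vertices, maintaining two properties:
\begin{enumerate}[(I)]
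\item $(S,\Lambda)$ is stacked, and every pole of $\Gamma$ contained in $S$ is an edge of $\Lambda$.
\item $N(U)$ is a clique of $\Gamma^+$ for every component $U$ of $\Gamma^+-S$.
\end{enumerate}
An incomplete forest has a separating clique, so $\Gamma$ has a cycle. A shortest one has length at least four and no chord in $\Gamma$, so $\Gamma$ has a pole. To start, let $S$ consist of a pole and one of its common neighbors, and let the pole be the only edge of $\Lambda$. Then (I) holds, and (II) holds because $S$ is a triangle of $\Gamma^+$.

Suppose $S\neq\Gamma$. Take a component $U$ of $\Gamma^+-S$ and let $Q:=N(U)$. If $Q$ were a clique of $\Gamma$, it would be a proper subset of $S$ and would separate $U$ from $S-Q$. So $Q$ contains a pole $\{a,b\}$, which is an edge of $\Lambda$ by (I). By Lemma~\ref{chordal}, there is $v\in U$ whose set of $\Gamma^+$--neighbors in $S$ is exactly $Q$.

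Consider the vertices of the $\Gamma^+$--clique $Q\cup\{v\}$ other than $a$ and $b$. Each forms a triangle with the pole $\{a,b\}$, so by (5) it is a common neighbor of $a$ and $b$ in $\Gamma$. Any two of them are therefore nonadjacent in $\Gamma$ and form a pole, so by (5) there are at most two of them. This leaves two cases:
\begin{itemize}
\item $Q=\{a,b,c\}$, where $c$ is a common neighbor of $a$ and $b$, and $\{c,v\}$ is a pole.
\item $Q=\{a,b\}$. In this case let $c$ be any common neighbor of $a$ and $b$ in $S$. There is one because $(S,\Lambda)$ is stacked.
\end{itemize}
In both cases the $\Gamma$--neighbors of $v$ in $S$ are exactly $a$ and $b$, so adding $v$ to $S$ and $\{c,v\}$ to $\Lambda$ is a move. The only possible new pole in $S$ is $\{c,v\}$, so (I) persists. So does (II), since every component $U'$ of $U-\{v\}$ has $N(U')\subset Q\cup\{v\}$, and the other components are unaffected.

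Eventually $S=\Gamma$, and Lemma~\ref{stacked} gives (1).

\medskip
Finally, assume these equivalent conditions hold. By (I), all the poles are edges of the forest $\Lambda$, which gives (4c). The edge groups at a cylinder $\sigma_P$ come from squares $P\join\{c,d\}$ in which $\{c,d\}$ is a pole, so Lemma~\ref{basic} gives (3c).
\end{proof}

\begin{example}
The nonplanar graph of \cite[Example~3.2]{Cas} consists of $\{3,4\}\join\{0,1,2,8\}$ together with vertices $5$, $6$, $7$, which are joined to $\{0,8\}$, $\{1,8\}$, $\{2,8\}$, respectively. Start with the path $3,8,4$. Add $0,1,2$ by moves with $c=8$, and then $5,6,7$ by moves with $c=3$. The result is a stacked pair in which $\Delta$ is a tripod with center $\{3,4\}$ and legs of length two.
\end{example}

\begin{example}\label{ex:missing}
Neither half of (4d) follows from (4a)--(4c). First, $K_{2,n}$ satisfies (4a)--(4c) for $n\geq3$. Its RACG is virtually $\free\times\Z$, whose tree of cylinders is a point, so (2) fails.

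Second, take three vertices $x,y,z$ and join each pair by three paths of length two. The resulting graph $\Gamma$ is triangle-free and is not a suspension. Deleting at most one of $x,y,z$ and at most two other vertices leaves it connected. So it has no separating clique, and the ends of its cuts are the three pairs from $\{x,y,z\}$. The maximal thick joins are the three copies of $K_{2,3}$, so (4a) holds. Clauses (4b) and (4c) hold vacuously, as only $x,y,z$ are essential. However, $W_\Gamma$ has Euler characteristic $1-\frac{12}{2}+\frac{18}{4}=-\frac12$, while every tree RAAG has Euler characteristic $0$. So (1) fails.
\end{example}

\section{Further remarks}\label{sec:remarks}
In \cite{Cas}, a separating path of length two counts as a cut only if its ends do not already form a cut. That convention can only strengthen (4b) and does not affect the other clauses, so our proof of $(4)\Rightarrow(1)$ covers it. The converse needs our convention. Take $\{a,b\}\join\{c_0,c_1,c_2,c_3\}$, and add one new vertex joined to $c_0,c_1$ and another joined to $c_1,c_2$. This graph satisfies (5). The only cut separating its five essential vertices $a,b,c_0,c_1,c_2$ is the path $a,c_1,b$, whose ends already cut off $c_3$.

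The redundancy of (3c) and (4c) may seem to conflict with \cite[Example~2.6]{Cas}, which is ruled out there by a non-basic pattern. In that graph the five vertices $0,1,2,3,4$ form a clique of $\Gamma^+$, so no cut separates them and (4b) already fails. They lie in a rigid vertex, not shown in the graph of cylinders drawn there, so (3b) fails as well.

Condition (5) mentions neither cuts nor maximal joins, and it can be tested in time polynomial in the size of $\Gamma$. When it holds, the proof of $(5)\Rightarrow(1)$ is an algorithm that writes down the tree $\Delta$ and the embedding of $A_\Delta$ in $W_\Gamma$.

\end{document}
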